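\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SCL}{\mathrm{SCL}}
\newcommand{\jet}{\mathrm{jet}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sect}[1]{\S\ref{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Decoded Quantum Interferometry at Capacity\\ over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decoded Quantum Interferometry (DQI) turns a Reed-Solomon decoder into a quantum algorithm for Optimal Polynomial Intersection (OPI). The strongest guarantee so far uses list decoding up to capacity. It is confined to prime fields, and its runtime is a polynomial whose degree grows as capacity is approached. Here we give a decoder that reaches capacity on the noise generated by DQI, in every characteristic, without producing a list. For worst-case OPI with rate $1/10$ and sets of density $1/2$, this raises the fraction of constraints satisfied in characteristic two from about $0.72$ to $0.8-o(1)$. Over prime fields it reaches $0.8-o(1)$ in nearly linear time. The fraction is strictly higher when the sets have a large Fourier coefficient, and for intervals of constant density all constraints are satisfied at every constant rate. We also prove a matching lower bound over prime fields: for general sets, no quantum algorithm making a nearly linear number of queries achieves a larger constant.
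\end{abstract}

\section{Introduction}
\label{sec:intro}

Few optimization problems are believed to admit a superpolynomial quantum speedup. A leading candidate is Optimal Polynomial Intersection, in which one is given a set of allowed values at each of $m$ points of a finite field and seeks a polynomial of degree less than $n$ that takes an allowed value as often as possible. Jordan \textit{et al.}~\cite{DQI} showed that Decoded Quantum Interferometry beats all known efficient classical algorithms on this problem. DQI reduces OPI to decoding a Reed-Solomon code of distance $n+1$, and the more errors one corrects, the better the solution. The original algorithm corrects about $n/2$ errors. Over a large alphabet the information-theoretic limit, or capacity, is about $n$.

Brakensiek, Chen, Putterman, Zhang, and Zheng~\cite{BCPZZ} recently showed that Reed-Solomon codes over prime fields can be list decoded up to capacity, and Sun and Wootters~\cite{SW2} used this to double the number of errors in DQI. List decoding has two inherent limits, however~\cite{AGG,Zhu}. In small characteristic the list can have superpolynomial size just beyond the Johnson radius, which is far short of capacity. Over prime fields its size can be an arbitrarily large power of $m$, depending on the rate and on the gap to capacity.

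Here we avoid both limits. Even on a worst-case instance of OPI, the errors in DQI can be made independent across coordinates, with a distribution that we can sample. We show that a single sample is enough to build a decoder that never lists candidate codewords.

The idea is easiest to see when there are few errors. Suppose that a word $\by$ is close to the evaluations of a polynomial $P$. The polynomials $G_0(X)+G_1(X)Y$ of low degree that vanish at all the points $(\alpha_i,y_i)$ are multiples of $Y-P(X)$. Each of them depends on the error, but their span over the field of rational functions in $X$ does not. Moreover, $P(\alpha_i)$ can be read from this span by inspecting it at $X=\alpha_i$.

Near capacity we use the interpolating polynomials of~\cite{BCPZZ}, which have extra variables standing for the derivatives of $P$. We cannot describe their span explicitly, but we show that both features survive. Changing one symbol of the error costs little in degree, so concentration of measure forces the span to be the same for almost all errors. A dimension count then shows that, at enough points to determine $P$, the span singles out a small set of field elements that moves rigidly with $P(\alpha_i)$. The decoder compares these sets with those computed from the sample and reads off the shifts.

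\section{Results}
\label{sec:results}

\begin{definition}
\label{def:opi}
Let $\F_q$ be a finite field of characteristic $p$, let $\alpha_1,\ldots,\alpha_m\in\F_q$ be distinct, and let $n<m$. Given subsets $F_1,\ldots,F_m\subset\F_q$ of a known common size $r$, the OPI problem is to find $Q\in\F_q[X]$ of degree less than $n$ that satisfies as many of the constraints $Q(\alpha_i)\in F_i$ as possible.
\end{definition}

The main example of~\cite{DQI} has $q=p$ and $m=p-1$. We access the sets through coherent membership queries. Our asymptotic statements take $m\to\infty$ with $n/m\to R$ and $r/q\to\rho$, for constants $R,\rho\in(0,1)$. Performance is expressed through the semicircle law of~\cite{DQI},
\begin{equation}
\label{eq:scl}
\SCL_\rho(\mu)=\begin{cases}\left(\sqrt{\mu(1-\rho)}+\sqrt{\rho(1-\mu)}\right)^2&\text{if }\mu+\rho\le1,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The original algorithm satisfies a fraction $\SCL_\rho(R/2)$ of the constraints. The best previous result is $\SCL_\rho(R)-\varepsilon$ over prime fields, in polynomial time for each fixed $\varepsilon$~\cite{SW2}. In bounded characteristic, for general sets and evaluation points, we know of no result beyond the value $\SCL_\rho(1-\sqrt{1-R})$ given by the Johnson radius. Our main result is the following.

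\begin{theorem}
\label{thm:main}
There is a quantum algorithm that, for every finite field, every choice of evaluation points, and every choice of sets, outputs with probability $1-o(1)$ a polynomial satisfying at least
\[
\big(\SCL_\rho(R)-o(1)\big)\,m
\]
constraints. It uses $O(m)$ queries, $m^{2+o(1)}\,\mathrm{polylog}\,q$ quantum gates, and $m^{3+o(1)}\,\mathrm{polylog}\,q$ classical operations. If $p\to\infty$, and in particular over prime fields, its total cost is $m^{1+o(1)}\,\mathrm{polylog}\,q$, and it satisfies all $m$ constraints when $R+\rho>1$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Algorithm}&\textbf{Fields}&$R=1/10$&$R=1/2$\\
\hline
Prange (classical)~\cite{Prange,DQI}&all&$0.55$&$0.75$\\
DQI with unique decoding~\cite{DQI}&all&$0.7179$&$0.9330$\\
Semicircle law at the Johnson radius&--&$0.7206$&$0.9551$\\
Sun and Wootters~\cite{SW2}, time $m^{O_\varepsilon(1)}$&prime&$0.8-\varepsilon$&$1-\varepsilon$\\
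\hline
Theorem~\ref{thm:main}, time $m^{1+o(1)}$&$p\to\infty$&$0.8$&$1$\\
Theorem~\ref{thm:main}, time $m^{3+o(1)}$&all&$0.8$&$1$\\
\hline
\end{tabular}
\caption{\label{tab:compare}Limiting fraction of satisfied constraints at $\rho=1/2$. Times omit factors of $\mathrm{polylog}\,q$.}
\end{table}

Table~\ref{tab:compare} compares these guarantees. On many instances the algorithm does better than $\SCL_\rho(R)$. If the indicator function of each $F_i$ has a nontrivial Fourier coefficient of magnitude at least $\beta$, then $\rho$ may be replaced by $\rho+\beta$. If the sets are arithmetic progressions in a prime field, then all constraints can be satisfied for every $R,\rho>0$. See Corollary~\ref{cor:structured}.

For general sets, $\SCL_\rho(R)$ is the best that a nearly linear time algorithm can do.

\begin{theorem}
\label{thm:lower}
For all $R,\rho\in(0,1)$ and $\varepsilon>0$ there is $c>0$ such that the following holds. Let $q$ be a prime with $m\le q\le 2^{\sqrt m}$, and fix any evaluation points. There is a distribution over OPI instances on which every quantum algorithm making at most $m^{1+c}$ queries has probability $e^{-\Omega(m)}$ of satisfying $(\SCL_\rho(R)+\varepsilon)m$ constraints.
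\end{theorem}

For example, at the challenge parameters of~\cite{DQI}, namely $m=p-1$, $R=1/10$, and $\rho=1/2$, the best worst-case fraction achievable in quantum time $m^{1+o(1)}$ is exactly $4/5$.

\section{Discussion}
\label{sec:discussion}

The semicircle law was derived as a property of one algorithm. Theorems~\ref{thm:main} and~\ref{thm:lower} show that, evaluated at capacity, it is a threshold of the problem itself in the nearly linear regime. They also show that the long lists which occur in small characteristic are no obstacle to DQI.

These results have three limitations. First, over prime fields and for sets with no large Fourier coefficient, we improve the runtime of~\cite{SW2} and remove its fixed loss $\varepsilon$, but we do not raise the limiting constant. Theorem~\ref{thm:lower} leaves open whether an algorithm that reads all $mq$ membership bits can raise it. Second, our results are asymptotic. The constants are doubly exponential in the inverse gap to capacity, and in bounded characteristic the required length $m$ is larger still. Third, we prove nothing new about the classical hardness of OPI.\\

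\noindent\textbf{Organization:} In \sect{sec:performance} we state a general performance guarantee and the decoding theorem behind it. We apply them to OPI in \sect{sec:opi} and review earlier work in \sect{sec:prior}. The quantum algorithm is analyzed in \sect{sec:quantum}. The decoder is built in \sect{sec:decoder} and extended to small characteristic in \sect{sec:small}. We prove Theorem~\ref{thm:lower} in \sect{sec:limits} and count gates in \sect{sec:resources}.

\section{Characterizing the Performance of DQI at Capacity}
\label{sec:performance}

Let $B$ be the $m\times n$ matrix $B_{ij}=\alpha_i^j$, $0\le j<n$, so that $B\bx$ lists the values of the polynomial with coefficient vector $\bx$. Put $k=m-n$. The code to be decoded is
\begin{equation}
\label{eq:dual}
C^\perp=\ker B^T=\{(w_iP(\alpha_i))_{i=1}^m:\deg P<k\},\qquad w_i=\prod_{j\ne i}(\alpha_i-\alpha_j)^{-1}.
\end{equation}
Let $\chi(x)=e^{2\pi\mathrm{i}\,\mathrm{tr}(x)/p}$, where $\mathrm{tr}:\F_q\to\F_p$ is the trace. The Fourier transform of $f:\F_q\to\mathbb C$ is $\tilde f(y)=q^{-1/2}\sum_x\chi(xy)f(x)$.

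\begin{definition}
\label{def:profile}
An $L$-sparse profile of overlap $\rho$ consists of unit vectors $g_1,\ldots,g_m\in\mathbb C^{\F_q}$ such that each $\tilde g_i$ is supported on a set $\Omega_i$ of size at most $L$, and $\rho_i:=\sum_{x\in F_i}|g_i(x)|^2\ge\rho$. It is specified by the nonzero values of the $\tilde g_i$ and the numbers $\rho_i$.
\end{definition}

The constant vectors always form a $1$-sparse profile of overlap $r/q$. For $\varepsilon\in(0,1)$ and $L\ge1$ we define in \sect{sec:decoder} an integer
\begin{equation}
\label{eq:Gamma}
\Gamma=\Gamma(\varepsilon,L)\le\exp\big((2L/\varepsilon)^{O(1/\varepsilon)}\big).
\end{equation}
Let $c_0$ be a sufficiently large absolute constant. We call $m$ \emph{admissible} if $m\ge\Gamma^{c_0}$ and, in the case $p\le\Gamma$, also $\log\log m\ge\Gamma^{c_0}$. The notation $\widetilde O$ hides fixed powers of $\Gamma$ and $\log q$.

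\begin{theorem}
\label{thm:general}
Let $0<\varepsilon<n/m$, let $m$ be admissible, and suppose we are given an $L$-sparse profile of overlap $\rho=\Omega(1)$. Using $O(m)$ queries, DQI outputs with probability $1-O(1/(\varepsilon^2m))$ a polynomial satisfying at least
\[
\big(\SCL_\rho(n/m-\varepsilon)-2\varepsilon\big)\,m
\]
constraints. If $p>\Gamma$, its cost is $\widetilde O(m)$, and all constraints are satisfied when $\rho+n/m\ge1+\varepsilon$. If $p\le\Gamma$, it uses $\widetilde O(m^2)$ quantum gates and $\widetilde O(m^3)$ classical operations.
\end{theorem}

Theorem~\ref{thm:general} rests on the following classical statement. For a distribution $\nu$ on $\F_q^m$ and a set $J$ of coordinates, let $\nu^J$ be the distribution obtained by setting the coordinates in $J$ to zero.

\begin{theorem}
\label{thm:decoder}
Let $m$ be admissible and $\eta=e^{-\sqrt m}$. Let $\nu=\nu_1\times\cdots\times\nu_m$ be a product distribution on $\F_q^m$, and let $\Omega_1,\ldots,\Omega_m\subset\F_q$ be nonempty sets of size at most $L$ with
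\begin{equation}
\label{eq:mass}
\sum_{i=1}^m\nu_i(\Omega_i)\ge k+\varepsilon m.
\end{equation}
From the sets $\Omega_i$ and one sample of $\nu$, a classical algorithm constructs a set $J$ of coordinates and a deterministic decoding circuit. With probability at least $1-\eta$ over the sample, $|J|\le\varepsilon m$ and there is a set $\mathcal G$ of words vanishing on $J$ such that:
\begin{enumerate}
\item $\nu^J(\mathcal G)\ge1-\eta$;
\item the circuit recovers $\be$ from $B^T\be$ whenever $\be$ vanishes on $J$ and is within Hamming distance two of $\mathcal G$.
\end{enumerate}
If $p>\Gamma$, then $J$ is empty and the construction time and circuit size are $\widetilde O(m)$. Otherwise they are $\widetilde O(m^3)$ and $\widetilde O(m^2)$, respectively.
\end{theorem}

\section{Optimal Polynomial Intersection}
\label{sec:opi}

We first deduce the main result from Theorem~\ref{thm:general}.

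\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the constant profile, and let $\varepsilon\to0$ slowly enough that $m$ is admissible and $\Gamma=m^{o(1)}$. If $p\to\infty$, also keep $\Gamma<p$. The claims follow because $\SCL_\rho(\mu)$ is continuous in $(\rho,\mu)$.
\end{proof}

Over prime fields, \eqref{eq:Gamma} allows $\varepsilon=O(\log\log\log m/\log\log m)$. We next use profiles with more than one frequency.

\begin{corollary}
\label{cor:structured}
The following hold with the cost and success probability of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Given frequencies $\xi_i\ne0$ with $|q^{-1}\sum_{x\in F_i}\chi(\xi_ix)|\ge\beta$ for all $i$, DQI satisfies a fraction $\SCL_{\rho+\beta}(R)-o(1)$ of the constraints.
\item If $q$ is prime and each $F_i$ is a given arithmetic progression, then DQI satisfies all constraints, for every $R,\rho\in(0,1)$.
\end{enumerate}
\end{corollary}

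\begin{proof}
For the first claim take $g_i(x)=(1+\zeta_i\chi(\xi_ix))/\sqrt{2q}$ with $|\zeta_i|=1$. Then $|g_i(x)|^2=(1+\mathrm{Re}\,\zeta_i\chi(\xi_ix))/q$, so a suitable phase gives $\rho_i\ge r/q+\beta$.

For the second, $F_i$ contains $\{x_0+aj:|j|\le u\}$ for some $x_0$ and $a\ne0$, where $u=\lfloor(r-1)/2\rfloor\ge\rho p/4$ for large $m$. Take $g_i(x)=(Lp)^{-1/2}\sum_{l=0}^{L-1}\chi(l(x-x_0)/a)$. Summing the geometric series gives $|g_i(x_0+aj)|^2\le p/(4Lj^2)$ for $1\le|j|\le p/2$. Hence $1-\rho_i\le p/(2Lu)\le2/(\rho L)$. The number $\rho_i$ is a sum of $L^2$ geometric series and is easily computed. With $L=\lceil4/(\rho R)\rceil$ the overlap is at least $1-R/2$, and Theorem~\ref{thm:general} applies with $\varepsilon=R/4$.
\end{proof}

\begin{remark}[Explicit tables]
If the sets are given as tables, a query costs $q\,\mathrm{polylog}\,q$ gates, and the best frequencies $\xi_i$ can be found by fast Fourier transforms. For $m=p-1$ the total cost is $p^{2+o(1)}$, which is nearly linear in the length of the input.
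\end{remark}

\begin{remark}[Perfect solutions in small characteristic]
The last claim of Theorem~\ref{thm:main} is false in characteristic two. Evaluate at all of $\F_q$, so that $\sum_iQ(\alpha_i)=0$ whenever $\deg Q<q-1$. If $F_1=\{x:\mathrm{tr}(x)=1\}$ and every other set is $\{x:\mathrm{tr}(x)=0\}$, then no perfect solution exists for any $n<m$.
\end{remark}

\section{Relation to Other Work}
\label{sec:prior}

DQI belongs to a family of Fourier reductions that includes the work of Regev~\cite{Regev}, of Chen, Liu, and Zhandry~\cite{CLZ}, and of Yamakawa and Zhandry~\cite{YZ}. As in those works, we start from a product state. Chailloux and Tillich~\cite{CT}, and later Chailloux~\cite{Chailloux}, improved DQI on randomly shifted sets by using soft decoders. The idea of exploiting the Fourier spectrum of the sets, which underlies Corollary~\ref{cor:structured}, is theirs. Sun and Wootters~\cite{SW1} proved that worst-case instances can have solutions better than $\SCL_\rho(R/2)$, and Horinaga and Yamakawa~\cite{HY} and Jo~\cite{Jo} gave worst-case algorithms beyond that value. Nearly linear implementations of DQI at half the distance are due to Khattar \textit{et al.}~\cite{Khattar} and Rosmanis~\cite{Rosmanis}.

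The closest work is that of Sun and Wootters~\cite{SW2}. Over prime fields they achieve $\SCL_\rho(R)-\varepsilon$ on worst-case sets, and a perfect solution when $R+\rho>1$. They also prove stronger existence results, and they give a special ensemble of vanishing rate on which a quantum algorithm finds perfect solutions. Their general algorithm relies on list decoding at capacity~\cite{BCPZZ,Jeronimo}, of which~\cite{HKS} is an exposition.

Interpolation with hidden derivatives is due to Brakensiek \textit{et al.}~\cite{BCPZZ}. Lemma~\ref{lem:count} is a version of their dimension count, which we prove in order to have it in a form suited to our use. Their decoder goes on to solve a differential equation by Kopparty's method~\cite{Kopparty}. That step needs large characteristic and causes the growing exponent. We replace it by Lemmas~\ref{lem:rigid}, \ref{lem:many}, and~\ref{lem:subgroup}, which to our knowledge are new. Lemma~\ref{lem:subgroup} generalizes the classical fact that long primitive BCH codes of linear designed distance have vanishing rate~\cite{LW}. Lemma~\ref{lem:marginals} extends the use of the condition $2\ell+1<d^\perp$ in~\cite{DQI} from Hamming balls to arbitrary sets of errors.

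Classical query lower bounds for OPI and its folded variant appear in~\cite{YZ,Kramer,SW2}. Theorem~\ref{thm:lower} concerns quantum algorithms. Its proof uses Zhandry's way of recording queries~\cite{Zhandry}, together with a list size bound obtained by the methods of~\cite{BCPZZ,Kopparty}.

\section{The Quantum Algorithm}
\label{sec:quantum}

In this section we derive Theorem~\ref{thm:general} from Theorem~\ref{thm:decoder}. We treat rotations and Fourier transforms over $\F_q$ as exact. Approximating them to total error $1/m$ costs only polylogarithmic factors~\cite{Kitaev}.

\subsection{DQI Quantum State}

Let $\mu=n/m-\varepsilon$. Define angles in $[0,\pi/2]$ by $\sin^2\theta=\mu$, $\sin^2\phi_i=\rho_i$, and $\psi_i=\min(\phi_i+\theta,\pi/2)$. Let $f_i$ be the unit vector
\[
f_i(x)=\begin{cases}g_i(x)\sin\psi_i/\sin\phi_i&x\in F_i,\\ g_i(x)\cos\psi_i/\cos\phi_i&x\notin F_i,\end{cases}
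\]
with $f_i=g_i$ if $\rho_i=1$, and let $\nu_i=|\tilde f_i|^2$. Since $\tilde g_i$ is supported on $\Omega_i$,
\begin{equation}
\label{eq:local}
\sum_{x\in F_i}|f_i(x)|^2=\sin^2\psi_i\ge\SCL_\rho(\mu),\qquad
\nu_i(\Omega_i)\ge|\langle g_i,f_i\rangle|^2=\cos^2(\psi_i-\phi_i)\ge1-\mu.
\end{equation}
As $(1-\mu)m=k+\varepsilon m$, condition~\eqref{eq:mass} holds.

To prepare $f_i$, prepare the $L$-sparse state $\tilde g_i$ and apply the inverse Fourier transform. Then use two queries and an ancilla rotation to damp the amplitudes outside $F_i$ by the factor $\tan\phi_i/\tan\psi_i$. The desired ancilla value occurs with a known probability, which is at least $\rho$. Exact amplitude amplification~\cite{BHMT} therefore produces $f_i$ in $O(\rho^{-1/2})$ rounds.

\subsection{DQI Algorithm}

First prepare and measure $\tilde f_1\otimes\cdots\otimes\tilde f_m$. This gives a sample of $\nu$, from which Theorem~\ref{thm:decoder} constructs $J$ and a decoder $\mathrm{Dec}$. For $i\in J$ replace $f_i$ by the constant unit vector, and put $f=f_1\otimes\cdots\otimes f_m$, so that $|\tilde f|^2=\nu^J$. Next perform
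\begin{equation}
\label{eq:steps}
\sum_\be\tilde f(\be)\ket{\be}\ \to\ \sum_\be\tilde f(\be)\ket{\be}\ket{B^T\be}\ \to\ \sum_\be\tilde f(\be)\ket{\be-\mathrm{Dec}(B^T\be)}\ket{B^T\be}.
\end{equation}
Finally, apply the inverse Fourier transform to the second register and measure it. The outcome $\bx\in\F_q^n$ is the coefficient vector of the output polynomial.

\subsection{Number of Satisfied Constraints}

\begin{lemma}
\label{lem:marginals}
Suppose the conclusions of Theorem~\ref{thm:decoder} hold, and let $i,j\notin J$. For any event that depends only on coordinates $i$ and $j$, its probability for $B\bx$ differs by at most $4\sqrt\eta$ from its probability under the product distribution $|f|^2$.
\end{lemma}

\begin{proof}
Define
\[
\Psi(\bx)=q^{-n/2}\sum_{\be\in\mathcal G}\tilde f(\be)\chi(-\be\cdot B\bx),\qquad
f_{\mathcal G}(\bc)=q^{-m/2}\sum_{\be\in\mathcal G}\tilde f(\be)\chi(-\be\cdot\bc).
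\]
The steps in~\eqref{eq:steps} are isometries, so the final state is within distance $\sqrt\eta$ of $\ket{\mathbf 0}\ket\Psi$. Likewise $f$ is within distance $\sqrt\eta$ of $f_{\mathcal G}$. Each of these replacements changes the weight of an event by at most $2\sqrt\eta$.

Let $\ba$ be supported on $\{i,j\}$ and let $\be,\be'\in\mathcal G$. The decoder recovers both $\be$ and $\be'+\ba$, so these words have the same syndrome only if they are equal. Therefore
\[
\sum_\bx|\Psi(\bx)|^2\chi(\ba\cdot B\bx)
=\sum_{\substack{\be,\be'\in\mathcal G\\ B^T\be=B^T(\be'+\ba)}}\tilde f(\be)\overline{\tilde f(\be')}
=\sum_{\substack{\be,\be'\in\mathcal G\\ \be=\be'+\ba}}\tilde f(\be)\overline{\tilde f(\be')}
=\sum_\bc|f_{\mathcal G}(\bc)|^2\chi(\ba\cdot\bc).
\]
These characters span the functions of coordinates $i$ and $j$, so $\Psi$ and $f_{\mathcal G}$ give the event the same weight.
\end{proof}

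\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $s$ be the number of satisfied constraints outside $J$. By Lemma~\ref{lem:marginals} and~\eqref{eq:local}, its mean is at least $(\SCL_\rho(\mu)-\varepsilon-4\sqrt\eta)m$ and its variance is at most $m+12m^2\sqrt\eta=O(m)$. Chebyshev's inequality gives the first claim. If $p>\Gamma$ and $\rho+\mu\ge1$, then $J$ is empty and each $f_i$ is supported on $F_i$. The probability that some constraint fails is then at most $4m\sqrt\eta$. The cost is that of Theorem~\ref{thm:decoder}, plus $\widetilde O(m)$ for preparing the states and multiplying by $B^T$ (see \sect{sec:resources}).
\end{proof}

\section{Decoding Without Lists}
\label{sec:decoder}

In this section we construct the decoder of Theorem~\ref{thm:decoder}. From a syndrome $B^T\be$ we can compute some word with that syndrome. Dividing coordinate $i$ by $w_i$, and rescaling $\nu_i$ and $\Omega_i$ to match, reduces the task by~\eqref{eq:dual} to recovering $P$ from
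\[
\by=\be+\ev(P),\qquad \ev(P)=(P(\alpha_1),\ldots,P(\alpha_m)),\qquad\deg P<k.
\]

\subsection{Preliminaries}
\label{sec:prelim}

The \emph{weight} of a monomial $\prod_jY_j^{c_j}$ is $\sum_jjc_j$. Given integers $\kappa,D,W$, let $N$ be the number of monomials in $Y_0,Y_1,\ldots$ of degree at most $D$ and weight at most $W$. Let $N'$ be the number of monomials in $Z_1,Z_2,\ldots$ of degree at most $D$ and weight at most $W+\kappa$. The second family has no variable of index zero, and this can make it much smaller. We prove the following in Appendix~\ref{app:count}.

\begin{lemma}
\label{lem:count}
For $\gamma\in(0,1)$ and $K\ge1$ there are integers $\kappa\ge1$, $D$, and $W\ge0$ such that
\[
N\ge KN',\qquad\kappa\le D\le(1+\gamma)\kappa,\qquad D\le(2K/\gamma)^{O(1/\gamma)},\qquad W\le2D(D+3).
\]
\end{lemma}

Let $\mathcal M$ be the free $\F_q[X]$-module spanned by the first family of monomials. Let $P^{[j]}$ be the Hasse derivatives, defined by $P(X+T)=\sum_jP^{[j]}(X)T^j$, and let $\jet(P)=(P^{[0]},\ldots,P^{[W]})$. The translation $(\tau_PG)(X,Y)=G(X,Y-\jet(P))$ is an automorphism of $\mathcal M$. For an index $i$ and a value $z$, let $\varphi_{i,z}(G)$ be the result of substituting
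\begin{equation}
\label{eq:subst}
X\mapsto\alpha_i+T,\qquad Y_j\mapsto\sum_{l\ge j}\binom ljZ_lT^{l-j},\qquad Z_0=z,
\end{equation}
into $G\in\mathcal M$ and reducing modulo $T^\kappa$. This map has three properties in every characteristic.
\begin{enumerate}
\item[(a)] Its image lies in a fixed space of dimension $\kappa N'$, because the coefficient of $T^a$ has degree at most $D$ and weight at most $W+a$. Its matrix entries are polynomials in $z$ of degree at most $D$.
\item[(b)] If $\varphi_{i,P(\alpha_i)}(G)=0$, then $(X-\alpha_i)^\kappa$ divides $G(X,\jet(P))$. Indeed, setting $Z_l=P^{[l]}(\alpha_i)$ in~\eqref{eq:subst} sends $Y_j$ to $P^{[j]}(\alpha_i+T)$.
\item[(c)] For the same reason, $\varphi_{i,z+P(\alpha_i)}\circ\tau_P=\Theta\circ\varphi_{i,z}$, where $\Theta$ substitutes $Z_l-P^{[l]}(\alpha_i)$ for $Z_l$, $l\ge1$. The map $\Theta$ is invertible on the space in (a) and does not depend on $z$.
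\end{enumerate}

We apply Lemma~\ref{lem:count} with $\gamma=\varepsilon/10$ and $K=L/\gamma$, and set
\[
\Gamma=\kappa DN,\qquad k'=k+W+\lceil\gamma m\rceil,\qquad h_0=\lfloor\kappa(k+5\gamma m)\rfloor,\qquad t=\lfloor\gamma m/N\rfloor.
\]
The bound $N\le(W+2)^D$ gives~\eqref{eq:Gamma}. Each of $1/\gamma$, $L$, and $W$ is at most $N$. So for admissible $m$ we have $t\ge\max(8,\gamma m/2N)$ and, using~\eqref{eq:mass}, $k'\le k+2\gamma m\le m$.

Let $\Phi_{i,z}=(\varphi_{i,z-\omega})_{\omega\in\Omega_i}$. The interpolation module of a word $\by$ is
\[
M_\by=\{G\in\mathcal M:\Phi_{i,y_i}(G)=0\text{ for all }i\}.
\]
Give $X$ degree $1$ and every $Y_j$ degree $k'$. For a submodule $M\subset\mathcal M$, let $M^{<h}$ be the vector space of its elements of degree less than $h$. Our main object is
\[
U_\by(h)=\text{the span of $M_\by^{<h}$ over the field $\F_q(X)$.}
\]
It grows with $h$ and has dimension at most $N$. All these definitions make sense over any extension field of $\F_q$.

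\begin{lemma}
\label{lem:basic}
The following hold for all words.
\begin{enumerate}
\item $U_\by(h_0)\ne0$.
\item If $\by$ and $\by'$ differ in at most $t$ coordinates, then $U_\by(h)\subset U_{\by'}(h+\kappa t)$.
\item If $\deg P\le k'$, then $M_{\by+\ev(P)}^{<h}=\tau_PM_\by^{<h}$, and so $U_{\by+\ev(P)}(h)=\tau_PU_\by(h)$.
\item If $e_i\in\Omega_i$ for at least $h/\kappa$ indices $i$, then every element of $U_\be(h)$ vanishes at $Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Dk'\le\kappa(k+3\gamma m)$, so $\dim\mathcal M^{<h_0}\ge N(h_0-Dk')>\gamma\kappa mN$. By (a), membership in $M_\by$ imposes at most $mL\kappa N'\le\gamma\kappa mN$ linear conditions. This proves the first claim. For the second, multiply by $(X-\alpha_i)^\kappa$ for each $i$ with $y_i\ne y_i'$. The third follows from (c), since neither $\tau_P$ nor its inverse raises degrees. For the fourth, let $G\in M_\be^{<h}$. By (b) with $P=0$, the polynomial $G(X,0)$ has at least $h$ roots counted with multiplicity, and its degree is less than $h$.
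\end{proof}

We also need the standard fact that every submodule $M\subset\mathcal M$ has a \emph{reduced basis} $G_1,\ldots,G_d$, meaning that $\deg\sum_ja_jG_j=\max_j(\deg a_j+\deg G_j)$ for all polynomials $a_j(X)$~\cite{MS}. Thus $\dim M^{<h}=\sum_j\max(h-\deg G_j,0)$. Define
\begin{equation}
\label{eq:euler}
\mathcal E_h(M)=\sum_{j=1}^d(h-\deg G_j)\ \le\ \dim M^{<h},
\end{equation}
with equality when all $\deg G_j\le h$. If $M'\subset M$ is a submodule of finite codimension, then
\begin{equation}
\label{eq:colength}
\mathcal E_h(M)-\mathcal E_h(M')=\dim(M/M').
\end{equation}
This is clear for large $h$, and the left side does not depend on $h$ because the ranks are equal.

\subsection{The Span Is the Same for Almost All Errors}

Consider the $N$ \emph{levels} $h=h_0+(2j+1)\kappa t$, $0\le j<N$. Each is at most $\kappa(k+7\gamma m)$. Call a word $\be$ \emph{stable} at level $h$ if $U_\be(h-\kappa t)=U_\be(h+\kappa t)$. Every word is stable at some level, because the $N+1$ dimensions of $U_\be(h_0+2j\kappa t)$, $0\le j\le N$, are nondecreasing and lie in $\{1,\ldots,N\}$.

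\begin{lemma}
\label{lem:rigid}
Let $\eta_0=e^{-t^2/8m}$. With probability at least $1-3N\eta_0$ over $\be^*\sim\nu$, the following holds for every level $h$ at which $\be^*$ is stable. There is a set $\mathcal G_0$ with $\nu(\mathcal G_0)\ge1-\eta_0$ such that $U_\be(h)=U_{\be^*}(h)$ for every word $\be$ within distance $t/2$ of $\mathcal G_0$.
\end{lemma}

\begin{proof}
Two sets $\mathcal A,\mathcal B$ at Hamming distance at least $d$ satisfy
\begin{equation}
\label{eq:conc}
\nu(\mathcal A)\,\nu(\mathcal B)\le e^{-d^2/m}.
\end{equation}
To see this, let $a$ be the mean distance from a sample of $\nu$ to $\mathcal A$. The bounded differences inequality~\cite{McD} gives $\nu(\mathcal A)\le e^{-2a^2/m}$ and $\nu(\mathcal B)\le e^{-2\max(d-a,0)^2/m}$, and the product of these bounds is at most $e^{-d^2/m}$.

Fix a level $h$. If $\be$ is stable and $\be'$ is within distance $t$ of it, then Lemma~\ref{lem:basic} gives $U_\be(h-\kappa t)\subset U_{\be'}(h)\subset U_\be(h+\kappa t)$. Hence
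\begin{equation}
\label{eq:constant}
U_{\be'}(h)=U_\be(h).
\end{equation}
Partition the stable words into classes according to the value of $U_\be(h)$. By~\eqref{eq:constant}, distinct classes are at distance greater than $t$. Call a class light if its measure is less than $\eta_0$. If the light classes had total measure at least $3\eta_0$, we could split them into two families of measure at least $\eta_0$ each, contradicting~\eqref{eq:conc}. So, with probability at least $1-3N\eta_0$, the sample $\be^*$ lies in no light class at any level.

In that case let $\mathcal C$ be the class of $\be^*$ at level $h$, and let $\mathcal G_0$ be the set of words within distance $t/2$ of $\mathcal C$. By~\eqref{eq:conc}, its complement has measure at most $e^{-t^2/4m}/\eta_0=\eta_0$. A word within distance $t/2$ of $\mathcal G_0$ is within distance $t$ of $\mathcal C$, so~\eqref{eq:constant} applies to it.
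\end{proof}

\subsection{Reading Symbols from the Span}

Let $U$ be the $\F_q(X)$-span of some elements of $\mathcal M$, and let $U^\circ=U\cap\mathcal M$. The restriction of $\Phi_{i,z}$ to $U^\circ$ factors through $U^\circ/(X-\alpha_i)^\kappa U^\circ$, which has dimension at most $\kappa N$. It is therefore given by a matrix over $\F_q[z]$, of some rank $d_i\le\kappa N$. Define the \emph{local polynomial} $\Delta_i^U(z)$ to be the monic greatest common divisor of the $d_i\times d_i$ minors of this matrix, or $1$ if $d_i=0$. Its roots are the values of $z$ at which the rank drops. By (a) and (c),
\begin{equation}
\label{eq:shift}
\deg\Delta_i^U\le\Gamma,\qquad\Delta_i^{\tau_PU}(z)=\Delta_i^U(z-P(\alpha_i)).
\end{equation}
In the example of \sect{sec:intro}, where $U$ is spanned by $Y-P(X)$, the local polynomial is $z-P(\alpha_i)$. In general it carries information about $P(\alpha_i)$ whenever it is not constant. The next lemma shows that this happens often.

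\begin{lemma}
\label{lem:many}
Suppose that $U=U_\be(h)$ is nonzero and that all its elements vanish at $Y=0$. Then the set $I=\{i:\Delta_i^U\ne1\}$ has more than $k'-W\ge k+\gamma m$ elements.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the field obtained from $\F_q$ by adjoining indeterminates $z_i$, $i\notin I$, and $a_0,\ldots,a_W$. Let $U_{\mathbb K}$ be the span of $U$ over $\mathbb K(X)$. Call $\by\in\mathbb K^m$ \emph{generic} if it agrees with $\be$ on $I$ and its other entries are algebraically independent over $\F_q$. We claim that
\begin{equation}
\label{eq:generic}
0\ne M_\by^{<h}\subset U_{\mathbb K}\qquad\text{for every generic }\by.
\end{equation}

By the Chinese remainder theorem, the codimension of $U\cap M_\be$ in $U^\circ$ is the sum over $i$ of the ranks of $\Phi_{i,e_i}$ on $U^\circ$. The same formula holds for $\by$ after extending scalars to $\mathbb K$. The two sums agree term by term: for $i\in I$ we have $y_i=e_i$, and for $i\notin I$ the rank is the same at every value of $z$ in every extension field. By~\eqref{eq:colength}, $\mathcal E_h(U\cap M_\be)=\mathcal E_h(U_{\mathbb K}\cap M_\by)$.

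The elements of degree less than $h$ in a reduced basis of $M_\be$ span $U$, so they form a reduced basis of $U\cap M_\be$. With~\eqref{eq:euler} this gives
\[
\dim M_\be^{<h}=\mathcal E_h(U\cap M_\be)=\mathcal E_h(U_{\mathbb K}\cap M_\by)\le\dim(U_{\mathbb K}\cap M_\by)^{<h}\le\dim M_\by^{<h}\le\dim M_\be^{<h}.
\]
The last step holds because $M_\by^{<h}$ is the kernel of a matrix whose entries are polynomials in $\by$, and specializing $\by$ to $\be$ cannot raise the rank. Equality holds throughout, which proves~\eqref{eq:generic}.

Now suppose that $|I|\le k'-W$. Then
\[
P=(a_0+a_1X+\cdots+a_WX^W)\prod_{i\in I}(X-\alpha_i)
\]
has degree at most $k'$. Let $\by$ be the generic word with $y_i=z_i$ for $i\notin I$. By~\eqref{eq:generic} there is a nonzero $G\in M_\by^{<h}$. We may choose it to be free of the $a_j$, since they do not occur in the defining equations. The word $\by-\ev(P)$ is also generic, so Lemma~\ref{lem:basic} and~\eqref{eq:generic} give $\tau_{-P}G\in U_{\mathbb K}$. Evaluating at $Y=0$ yields $G(X,\jet(P))=0$.

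The linear map from $(a_0,\ldots,a_W)$ to $\jet(\sum_ja_jX^j)$ is triangular with unit diagonal. By the product rule, the map from there to $\jet(P)$ is triangular with diagonal entries $\prod_{i\in I}(X-\alpha_i)$. Both are invertible over $\F_q(X)$. Hence the entries of $\jet(P)$ are algebraically independent over the field generated by $\F_q$, $X$, and the $z_i$. This forces $G=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decoder} in Large Characteristic}
\label{sec:assemble}

Given the sample $\be^*$, choose a level $h$ at which it is stable. Compute $U=U_{\be^*}(h)$, the local polynomials $\Delta_i=\Delta_i^U$, and the set $I$.

By~\eqref{eq:mass} and Hoeffding's inequality, $e_i^*\in\Omega_i$ for at least $k+7\gamma m\ge h/\kappa$ indices, except with probability $e^{-18\gamma^2m}$. We assume this and the conclusion of Lemma~\ref{lem:rigid}. For admissible $m$ the total failure probability is at most $3N\eta_0+e^{-18\gamma^2m}\le\eta$. Lemmas~\ref{lem:basic} and~\ref{lem:many} now give $|I|\ge k+\gamma m$.

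On input $\by=\be+\ev(P)$, the decoder computes $U_\by(h)$ and its local polynomials. If $\be$ is within distance $t/2$ of $\mathcal G_0$, then $U_\by(h)=\tau_PU$. By~\eqref{eq:shift} the decoder obtains
\begin{equation}
\label{eq:observed}
\Delta_i(z-P(\alpha_i))\qquad\text{for every }i\in I.
\end{equation}
Nothing so far depends on the characteristic. Now suppose $p>\Gamma$, and write $\Delta_i(z)=z^d+cz^{d-1}+\cdots$, where $1\le d<p$. The coefficient of $z^{d-1}$ in~\eqref{eq:observed} is $c-dP(\alpha_i)$, which determines $P(\alpha_i)$. Interpolation on $k$ points of $I$ gives $P$, and hence $\be$. The theorem holds with $J=\emptyset$ and $\mathcal G=\mathcal G_0$, and the costs are verified in \sect{sec:resources}.\qed

\section{Removing the Large Characteristic Assumption}
\label{sec:small}

When $p\le\Gamma$, a local polynomial may be invariant under some shifts, as $z^2+z$ is in characteristic two. For $i\in I$ let
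\[
\Lambda_i=\{v\in\F_q:\Delta_i(z+v)=\Delta_i(z)\}.
\]
This additive group acts freely on the roots of $\Delta_i$, so $|\Lambda_i|\le\Gamma$. The data~\eqref{eq:observed} determine $P(\alpha_i)$ modulo $\Lambda_i$, and hence determine $P$ modulo
\begin{equation}
\label{eq:Lambda}
\Lambda=\{P:\deg P<k,\ P(\alpha_i)\in\Lambda_i\text{ for all }i\in I\}.
\end{equation}
We show that $\Lambda$ is small enough for a few noiseless coordinates to remove the ambiguity.

\subsection{Polynomials with Values in Small Subgroups}

\begin{lemma}
\label{lem:subgroup}
Let $|I|\ge k+\gamma m$, let $\Lambda_i\subset\F_q$ be any $\F_p$-subspaces of dimension at most $b$, where $b\ge1$, and define $\Lambda$ by~\eqref{eq:Lambda}. If $u\ge b$ is an integer with $p^{u3^u}\le\gamma m$, then $\dim_{\F_p}\Lambda\le9b^2m/(\gamma u)$.
\end{lemma}

\begin{proof}
Choose an $\F_p$-basis $(v_{i,l})_l$ of each $\Lambda_i$. Let $\mathcal V$ be the $\F_q$-space with one coordinate for each pair $(i,l)$, so that $\dim\mathcal V\le bm$. Writing $P(\alpha_i)=\sum_lx_{i,l}v_{i,l}$ embeds $\Lambda$ among the vectors $\bx\in\mathcal V$ with entries in $\F_p$.

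Let $\alpha$ be the operator on $\mathcal V$ that multiplies coordinate $(i,l)$ by $\alpha_i$. Let $\sigma$ raise each coordinate to the power $p$. It is a bijection that takes subspaces to subspaces of the same dimension, and $\sigma\alpha=\alpha^p\sigma$. Put $d=|I|-k\ge\gamma m$. By~\eqref{eq:dual} for the points indexed by $I$, there are nonzero $w_i'$ such that every $\bx$ arising from $\Lambda$ is orthogonal to
\[
A=\mathrm{span}\{\alpha^a\mathbf v:0\le a<d\},\qquad\mathbf v=(w_i'v_{i,l})_{i,l}.
\]
Since $\sigma\bx=\bx$, it is also orthogonal to $\sigma^jA$ for every integer $j$. Vectors over $\F_p$ that are independent over $\F_p$ remain so over $\F_q$. It therefore suffices to find a sum of spaces $\sigma^jA$ whose codimension is at most $9b^2m/(\gamma u)$.

The dimension of $\sum_{j=a}^{a'}\sigma^jA$ depends only on $a'-a$ and is at most $bm$. By the pigeonhole principle there is $H\in\{u,3u,\ldots,3^{u-1}u\}$ such that
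\[
S'=\sum_{j=H}^{2H}\sigma^jA\quad\text{and}\quad S=\sum_{j=-H}^{2H}\sigma^jA\quad\text{satisfy}\quad\dim S-\dim S'\le\xi:=bm/u.
\]
For subspaces $V,V'$ define the excess $\ex(V,V')=\dim(V+V')-\dim V'$. It obeys the triangle inequality, is subadditive in $V$, is nonincreasing in $V'$, and does not grow when $\alpha$ or $\sigma^{\pm1}$ is applied to both arguments. Since $A+S'\subset S$, we have $\ex(A,S')\le\xi$.

The definition of $A$ gives $\ex(\alpha^aA,A)\le a$ for every $a\ge0$. Let $a\le m$ be a nonnegative multiple of $p^{2H}$. For $H\le j\le2H$ we have $\alpha^a\sigma^jA=\sigma^j\alpha^{a/p^j}A$. Thus $\ex(\alpha^aS',S')\le\sum_{j\ge H}m/p^j\le2m/2^u\le2\xi$, and
\[
\ex(\alpha^aA,S')\le\ex(\alpha^aA,\alpha^aS')+\ex(\alpha^aS',S')\le3\xi.
\]
Since $p^{2H}\le d$, there is a multiple $d'$ of $p^{2H}$ in $(d/2,d]$. Let $\bar A$ be the sum of $\alpha^aA$ over the multiples $a$ of $d'$ in $[0,m)$. There are at most $3/\gamma$ terms, so $\ex(\bar A,S')\le9\xi/\gamma$.

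The space $\bar A$ contains $\alpha^a\mathbf v$ for all $0\le a<m$. By Lagrange interpolation it contains, for each $i$, the vector that equals $(v_{i,l})_l$ on the coordinates $(i,l)$ and is zero elsewhere. The $v_{i,l}$ are independent over $\F_p$, so their Moore matrix is nonsingular~\cite[Lemma 3.51]{LN}. The images of this vector under $\sigma^{-j}$, $0\le j<b$, therefore span those coordinates. Hence $\mathcal V=\sum_{j=0}^{b-1}\sigma^{-j}\bar A$. For these $j$ we have $\sigma^{-j}S'\subset S$, so $S$ has codimension at most $9b\xi/\gamma$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decoder} in Small Characteristic}

Proceed as in \sect{sec:assemble} up to~\eqref{eq:observed}. Apply Lemma~\ref{lem:subgroup} with $b=\lceil\log_2\Gamma\rceil$ and $u=\lceil72b^2N/\gamma^2\rceil$. Its hypothesis holds because $p\le\Gamma$, $u=\Gamma^{O(1)}$, and $m$ is admissible. We get $\dim_{\F_p}\Lambda\le\gamma m/8N\le t/4$.

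Build $J$ greedily. While some nonzero element of $\Lambda$ vanishes on $J$, add a coordinate at which it does not vanish. Then $|J|\le t/4\le\varepsilon m$. Let $\mathcal G$ be obtained from $\mathcal G_0$ by setting the coordinates in $J$ to zero, so that $\nu^J(\mathcal G)\ge1-\eta$.

Suppose $\be$ vanishes on $J$ and is within distance two of $\mathcal G$. It is within distance $t/4+2\le t/2$ of $\mathcal G_0$, so the decoder obtains~\eqref{eq:observed}. For each $i\in I$ it finds a shift $v_i$ with $\Delta_i(z-v_i)=\Delta_i(z-P(\alpha_i))$. It then solves
\begin{equation}
\label{eq:system}
\deg P<k,\qquad P(\alpha_i)\in v_i+\Lambda_i\quad(i\in I),\qquad P(\alpha_i)=y_i\quad(i\in J).
\end{equation}
This system is linear over $\F_p$, and the true $P$ satisfies it. Two solutions differ by an element of $\Lambda$ that vanishes on $J$, so the solution is unique. The costs are verified in \sect{sec:resources}.\qed

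\section{Limitations of Quantum Algorithms for OPI}
\label{sec:limits}

In this section we prove Theorem~\ref{thm:lower}. Partition $\F_q$ into blocks of size at most $b$, and take one copy of the partition for each $i$. We consider random instances in which the restrictions of the sets to different blocks are independent, and in which $\Pr[x\in F_i]\le\rho'$ for all $i$ and $x$.

The state of a query algorithm is a function of the instance. We regard it as a vector in the tensor product of the algorithm's workspace with one space $L^2(\text{block})$ for each block. Each such space splits into the constant functions and their orthogonal complement, and we call the block \emph{excited} on the latter. Initially no block is excited. A query at $(i,x)$ acts only on the workspace and on the block containing $(i,x)$, so after $T$ queries at most $T$ blocks are excited.

For a polynomial $Q$, let $\mathcal N_Q$ be the operator that counts the excited blocks among the $m$ blocks containing the pairs $(i,Q(\alpha_i))$. Let $\Pi_Q$ project onto the instances in which $Q$ satisfies at least $sm$ constraints.

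\subsection{Few Excitations Give at Most the Semicircle Law}

\begin{lemma}
\label{lem:tail}
Fix $\mu,\rho'\in(0,1)$ and $s>\SCL_{\rho'}(\mu)$. Then $\|\Pi_Q\,\mathbf 1[\mathcal N_Q\le\mu m]\|\le e^{-\Omega(m)}$, uniformly in $Q$.
\end{lemma}

\begin{proof}
On the block containing $(i,Q(\alpha_i))$, let $\mathsf S_i$ project onto the event $Q(\alpha_i)\in F_i$ and let $\mathsf E_i$ project onto the excited space. The constant function makes an angle of at most $\arcsin\sqrt{\rho'}$ with $\ker\mathsf S_i$. A unit vector $v$ with $\|\mathsf E_iv\|^2=x$ makes the angle $\arcsin\sqrt x$ with the constants. By the triangle inequality for angles, $\|\mathsf S_iv\|^2\le\SCL_{\rho'}(x)$.

The function $\SCL_{\rho'}$ is concave and nondecreasing, so it lies below its tangent $\lambda+\theta x$ at $\mu$, where $\lambda,\theta\ge0$. Hence $\mathsf S_i-\theta\mathsf E_i\le\lambda$. For $0\le\beta\le1$ and a constant $C$ depending only on $\theta$, expanding the exponentials gives
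\[
\|e^{\beta\mathsf S_i}e^{-\beta\theta\mathsf E_i}\|\le\|e^{\beta(\mathsf S_i-\theta\mathsf E_i)}\|+C\beta^2\le e^{\beta\lambda+C\beta^2}.
\]
With $\mathsf S=\sum_i\mathsf S_i$, it follows that
\begin{align*}
\|\Pi_Q\mathbf 1[\mathcal N_Q\le\mu m]\|&\le\|\Pi_Qe^{-\beta\mathsf S}\|\cdot\|e^{\beta\mathsf S}e^{-\beta\theta\mathcal N_Q}\|\cdot\|e^{\beta\theta\mathcal N_Q}\mathbf 1[\mathcal N_Q\le\mu m]\|\\
&\le\exp\big(-m\beta(s-\lambda-\theta\mu-C\beta)\big).
\end{align*}
Since $\lambda+\theta\mu=\SCL_{\rho'}(\mu)<s$, a small constant $\beta$ gives the claim.
\end{proof}

\subsection{A General Query Bound}

\begin{lemma}
\label{lem:query}
Let $w\ge0$ be an integer. Suppose that, for every set of at most $bT$ pairs $(i,x)$, at most $\mathcal L$ polynomials $Q$ of degree less than $n$ have $w$ or more of their pairs $(i,Q(\alpha_i))$ in the set. Let $\xi=\max_Q\|\Pi_Q\mathbf 1[\mathcal N_Q\le w+1]\|$. Then an algorithm making $T$ queries satisfies $sm$ constraints with probability at most $\xi^2(1+T\sqrt{\mathcal L})^2$.
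\end{lemma}

\begin{proof}
Let $H_Q=\mathbf 1[\mathcal N_Q>w]$ and define the seminorm $\mathcal P(\psi)=(\sum_Q\|\Pi_QH_Q\psi\|^2)^{1/2}$. It is zero initially and is unchanged by unitaries on the workspace. The query operator $\mathcal O$ commutes with $\Pi_Q$, so
\[
\Pi_QH_Q\mathcal O\psi=\mathcal O\,\Pi_QH_Q\psi+\Pi_Q[H_Q,\mathcal O]\psi.
\]
The commutator equals $H_Q\mathcal O(1-H_Q)-(1-H_Q)\mathcal OH_Q$ and has norm at most one. A query changes $\mathcal N_Q$ by at most one, so the commutator acts only within the space where $\mathcal N_Q\in\{w,w+1\}$. Hence
\[
\|\Pi_Q[H_Q,\mathcal O]\psi\|\le\xi\,\|\mathbf 1[\mathcal N_Q\ge w]\psi\|.
\]
On states with at most $T$ excited blocks, the hypothesis says that $\sum_Q\mathbf 1[\mathcal N_Q\ge w]\le\mathcal L$. Each query therefore raises $\mathcal P$ by at most $\xi\sqrt{\mathcal L}$.

Let $\psi_Q$ be the component of the final state $\psi$ in which the output is $Q$. The square root of the success probability is
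\[
\Big(\sum_Q\|\Pi_Q\psi_Q\|^2\Big)^{1/2}\le\Big(\sum_Q\|\Pi_Q(1-H_Q)\psi_Q\|^2\Big)^{1/2}+\mathcal P(\psi)\le\xi+T\xi\sqrt{\mathcal L}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $s=\SCL_\rho(R)+\varepsilon$. Choose $\delta>0$ such that $\rho'=\rho+\delta$ and $\mu=R+2\delta$ are less than one and $\SCL_{\rho'}(\mu)<s$. Partition $\F_p$ into blocks with sizes between $b/2$ and $b$, where $b=2\lceil2/\delta\rceil$. To a block of size $b'$ assign the number $rb'/p$, rounded up or down so that the total is $r$. Form each $F_i$ by choosing that many elements uniformly and independently from each block. Then $|F_i|=r$ and $\Pr[x\in F_i]\le\rho'$ for large $m$. With $w=\lceil(R+\delta)m\rceil$, Lemma~\ref{lem:tail} gives $\xi=e^{-\Omega(m)}$. By Lemma~\ref{lem:query}, it remains to show that $\mathcal L=e^{o(m)}$ when $T=\lceil m^{1+c}\rceil$.

Apply Lemma~\ref{lem:count} with $\gamma=\delta/4$ and $K=bT/(\gamma m)=O(m^c)$. For small enough $c$ we get $D\le m^{1/10}$ and $W=O(m^{1/5})$. Give each $Y_j$ degree $n$. Then $\dim\mathcal M^{<\kappa w}\ge N(\kappa w-Dn)>\gamma\kappa mN$. Requiring $\varphi_{i,x}(G)=0$ at $bT$ given pairs imposes at most $bT\kappa N'\le\gamma\kappa mN$ conditions, so there is a nonzero solution $G\in\mathcal M^{<\kappa w}$. By property (b), every $Q$ that meets $w$ of the pairs satisfies $G(X,\jet(Q))=0$.

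We count these $Q$ as in~\cite{Kopparty}. Let $G_0=G$, and let $G_{j+1}$ be the partial derivative of $G_j$ with respect to the variable $Y_l$ of highest index that occurs in it. Since $p>D$, this chain reaches a nonzero polynomial in $X$ alone within $D$ steps. So for each solution $Q$ there is $j<D$ with $G_j(X,\jet(Q))=0$ and $G_{j+1}(X,\jet(Q))\ne0$. The latter polynomial has degree less than $\kappa w<p^2$, so it is nonzero at some $a\in\F_{p^2}$.

Differentiate the identity $G_j(X,\jet(Q))=0$ a total of $v\ge1$ times and evaluate at $a$. This gives an equation in which the ordinary derivative $Q^{(l+v)}(a)$ has the nonzero coefficient $G_{j+1}(a,\jet(Q)(a))/l!$, and all other terms involve lower derivatives. As $\deg Q<p$, the index $j$, the point $a$, and the value $\jet(Q)(a)$ determine $Q$. Thus $\mathcal L\le Dp^{2W+4}$, which is $e^{o(m)}$ for $p\le2^{\sqrt m}$.\qed

\begin{remark}
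With blocks of size one, the same proof applies to sets that contain each element independently with probability $\rho$.
\end{remark}

\section{Resource Estimation}
\label{sec:resources}

Here we verify the costs in Theorem~\ref{thm:decoder}. The decoder must run in superposition, so we describe it as a Boolean circuit, which can be made reversible with a constant factor more gates. Polynomial multiplication, division by a fixed monic polynomial, and evaluation and interpolation at fixed points have circuits of nearly linear size~\cite{GG}. The same holds for the transposes of the last two maps~\cite{BLS}. These transposes compute $B^T\be$ and find a word with a given syndrome.

\paragraph{A reduced basis of $M_\by$.} We use the standard iterative method and its divide-and-conquer form~\cite{BL,Alekhnovich}. Start from the monomial basis of $\mathcal M$. At index $i$, impose the at most $\kappa N$ scalar conditions in $\Phi_{i,y_i}$ in order of increasing power of $T$. Each cuts out a submodule containing $X-\alpha_i$ times the previous one. If some basis elements violate the condition, choose one of least degree among them, subtract scalar multiples of it from the other violators, and multiply it by $X-\alpha_i$. The result is a reduced basis of the submodule, in which only the chosen element's degree has changed.

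Index $i$ thus multiplies the basis by an $N\times N$ matrix of degree at most $\kappa N$. This matrix depends only on $y_i$, the current degrees, and the current basis modulo $(X-\alpha_i)^\kappa$, so it takes $\widetilde O(1)$ gates to compute. To process a range of indices, keep the basis modulo the product of $(X-\alpha_i)^\kappa$ over the range. Recursively find the matrix for the first half, apply it, find the matrix for the second half, and multiply the two. All polynomials have degree bounds known in advance, and the total size is $\widetilde O(m)$.

The basis elements of degree less than $h$ generate $U\cap M_\by$, where $U=U_\by(h)$. We replace the others by zero. A word is stable at level $h$ exactly when no basis degree lies in $[h-\kappa t,h+\kappa t)$.

\paragraph{Local polynomials.} Reduce these generators modulo $(X-\alpha_i)^{2\kappa}$ for all $i$, using a remainder tree. Write $T=X-\alpha_i$. The image of $U^\circ$ modulo $T^\kappa$ is
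\[
\{G/T^\kappa\bmod T^\kappa\ :\ G\in U\cap M_\by,\ G\equiv0\bmod T^\kappa\}.
\]
Indeed, each such $G/T^\kappa$ lies in $U^\circ$. Conversely, $\prod_j(X-\alpha_j)^\kappa U^\circ\subset M_\by$, and the factors with $j\ne i$ are units modulo $T^\kappa$. So this image is found by linear algebra in dimension $2\kappa N$. The polynomial $\Delta_i^U$ is the product of the nonzero invariant factors of the resulting matrix over $\F_q[z]$, and its Smith form can be computed in deterministic polynomial time~\cite{Villard}. This takes $\widetilde O(1)$ gates per index.

\paragraph{Recovering $P$.} If $p>\Gamma$, only an interpolation at fixed points remains. The decoder then has size $\widetilde O(m)$, and its construction consists of running the same steps on $\be^*$.

If $p\le\Gamma$, the shift $v_i$ is a root of the nonconstant polynomial in $v$ obtained by equating the constant terms of $\Delta_i(z-v)$ and~\eqref{eq:observed}. Berlekamp's deterministic algorithm~\cite{Berlekamp} finds all its roots in time polynomial in $\Gamma$, $p$, and $\log q$, and we test each one. The groups $\Lambda_i$ are found in the same way. The system~\eqref{eq:system} has $\widetilde O(m)$ equations and unknowns over $\F_p$, and its matrix does not depend on $\by$. Gaussian elimination finds $\Lambda$, $J$, and a left inverse of this matrix in time $\widetilde O(m^3)$. Applying the left inverse takes $\widetilde O(m^2)$ gates.

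\appendix

\section{Counting Monomials}
\label{app:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $g=\lceil2/\gamma\rceil$, $a=\lceil(8K)^{g+1}\rceil$, $\kappa=ga$, and $D=(g+2)a$. These satisfy the stated bounds on $D$. Let $\pi(j,W)$ count the partitions of integers at most $W$ into at most $j$ parts. Then $N'=\pi(D,W+\kappa)$, and summing over the exponent of $Y_0$ gives $N=\sum_{j=0}^D\pi(j,W)\ge a\,\pi(D-a,W)$. We find $W$ by averaging, using the generating function
\[
\mathcal Z_j(x)=\sum_{W\ge0}\pi(j,W)x^W=\frac1{1-x}\prod_{i=1}^j\frac1{1-x^i}.
\]
Choose $x\in(0,1)$ with $x^{D-a}=1/(2a)$. Then
\[
\frac{\mathcal Z_{D-a}(x)}{\mathcal Z_D(x)}=\prod_{i=D-a+1}^D(1-x^i)\ge1-ax^{D-a}=\frac12.
\]
Let $W_0=2D(D+3)$. Since $1-x^i\le2(1-x^{i/2})$ and $x^D\le1/2$,
\[
\sum_{W>W_0}\pi(D-a,W)x^W\le x^{W_0/2}\mathcal Z_D(\sqrt x)\le2^{-(D+3)}2^{D+1}\mathcal Z_D(x)=\tfrac14\mathcal Z_D(x).
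\]
Regarding $N$ and $N'$ as functions of $W$, we obtain
\[
\sum_{W\le W_0}Nx^W\ge\frac a4\mathcal Z_D(x),\qquad\sum_{W\le W_0}N'x^W\le x^{-\kappa}\mathcal Z_D(x)=(2a)^{g/(g+1)}\mathcal Z_D(x).
\]
Hence some $W\le W_0$ has $N/N'\ge(2a)^{1/(g+1)}/8\ge K$.
\end{proof}

\end{document}
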